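\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\R}{\mathbf R}
\newcommand{\bK}{\mathbf K}
\newcommand{\dd}{\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cOm}{\overline{\Omega}}
\newcommand{\vect}[1]{\overrightarrow{#1}}

\begin{document}

\title{A short proof of the characterization of concave Berwald spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beran, Er\"os, Ohta and Rott showed that, on a Berwald spacetime, nonnegative flag curvature in timelike directions is equivalent to the local concavity of the time separation, to its local timelike concavity, and to the convexity of future (or past) capsules.
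We give a simpler proof.
The curvature bound yields concavity because the set of pairs of timelike vectors is connected.
If the bound fails, one construction of spreading geodesics contradicts all the other conditions.
Neither homotopies of timelike curves nor variation formulas for the length are needed.
\end{abstract}

\section{Introduction}

Synthetic geometry describes curvature bounds through distances alone.
One of its oldest notions is due to Busemann \cite{Bu}, who called a space nonpositively curved if, locally, the distance between two geodesics is a convex function of their common parameter.
This notion admits Finsler examples.
Krist\'aly, Varga and Kozma \cite{KVK} verified it for Berwald manifolds of nonpositive flag curvature.
Krist\'aly and Kozma \cite{KK} then proved the converse among Berwald manifolds, along with a characterization by the convexity of capsules (neighborhoods of geodesic segments).
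Later, Ivanov and Lytchak \cite{IL} showed that Busemann's condition forces a Finsler manifold to be Berwald.

In Lorentzian geometry, the distance is replaced by the time separation, and convexity by concavity.
For the Lorentzian (pre-)length spaces of \cite{KS}, concavity was derived from triangle comparison in \cite{BKR} and globalized in \cite{EG}.
Its meaning for smooth Berwald spacetimes, which include all time-oriented Lorentzian manifolds, was determined by Beran, Er\"os, Ohta and Rott.
The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Characterizations of concavity; {\cite[Theorem~1.1]{BEOR}}]\label{th:main}
For a Berwald spacetime $(M,L)$, each of the following conditions implies all the others.
\begin{enumerate}[{\rm (I)}]
\item The flag curvature satisfies $\bK(v,w)\ge 0$ whenever $v$ is future-directed timelike and $w$ is linearly independent of $v$.
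\item Local concavity holds.
\item Local timelike concavity holds.
\item Future capsules are convex.
\item Past capsules are convex.
\end{enumerate}
\end{theorem}

Conditions (II)--(V) are spelled out in Definitions~\ref{df:conc} and \ref{df:caps}; see Remark~\ref{rm:radii} for the range of radii in (IV) and (V).

The only earlier proof known to us is that of \cite{BEOR}.
We keep its formula for the second derivative of the norm of a Jacobi field, the integration of this norm along a variation (both modeled on \cite{KVK}), and its passage from concavity to capsules.
The two longer parts of that proof are replaced.

The first is to show that geodesic interpolation between timelike curves produces timelike curves.
In \cite[Lemmas~3.4, 3.5]{BEOR}, one constructs a homotopy through timelike curves and runs a continuity argument on a three-parameter family.
We apply the continuity argument to pairs of timelike \emph{vectors} instead.
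These form a connected set, and the claim is trivial on its diagonal, so there is nothing to construct.

The second is the return to (I).
In \cite{BEOR}, (III) is treated by differentiating the time separation.
Conditions (IV) and (V) are treated separately, following \cite{KK}, by a tangency argument at the boundary of a capsule and the first and second variations of length.
We observe that curvature of the wrong sign produces two geodesics whose time separation is $s$ in the middle and at least $\rho s$ at both ends, where $\rho>1$ is independent of $s$.
This contradicts (III) immediately, and (IV) and (V) after a first-order Taylor expansion.

Section~\ref{sc:Fspt} fixes the notation and states the standard facts we use.
Concavity is treated in Section~\ref{sc:conc} and capsules in Section~\ref{sc:caps}.
We close with two comments in Section~\ref{sc:further}.

\section{Finsler spacetimes}\label{sc:Fspt}

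We work in Beem's framework \cite{Be}, with the conventions of \cite{BEOR}.

\subsection{Lorentz--Finsler manifolds}

\begin{definition}[Finsler spacetimes]
A \emph{Finsler spacetime} consists of a connected smooth manifold $M$ of dimension at least $2$, a function $L\colon TM\lra\R$, and a smooth vector field $X$ with $L(X)<0$.
The function $L$ is required to be positively $2$-homogeneous and smooth off the zero section, and its fiberwise Hessian $g_v$ must have signature $(-,+,\dots,+)$ at every $v\ne 0$.
\end{definition}

Let $\Omega_x$ be the component of $\{L<0\}\cap T_xM$ containing $X(x)$, and let $\cOm_x$ be its closure in $T_xM$.
Put $\Omega:=\bigcup_x\Omega_x$ and $\cOm:=\bigcup_x\cOm_x$.
We call the vectors in $\Omega$ \emph{timelike} and the nonzero vectors in $\cOm$ \emph{causal}, so both words include future-directedness.
The function $F:=\sqrt{-2L}$ is continuous on $\cOm$ and is positive exactly on $\Omega$.
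Each $\Omega_x$ is an open convex cone, and the \emph{reverse Cauchy--Schwarz inequality}
\begin{equation}\label{eq:rCS}
F(v)F(u)\le -g_v(v,u)\qquad (v\in\Omega_x,\ u\in\cOm_x)
\end{equation}
holds, with equality only if $u$ is a multiple of $v$ (see \cite[Theorems~2, 3]{Mi2}).

For $v\in\Omega_x$ and $u\in T_xM$, set
\[ \Delta(v,u):=g_v(v,v)g_v(u,u)-g_v(v,u)^2. \]
As $g_v$ is a Lorentzian scalar product and $g_v(v,v)=-F(v)^2<0$, we have $\Delta(v,u)\le 0$, strictly so if $v$ and $u$ are independent.
By homogeneity, the fiber derivative of $L$ is $\dd L_v(u)=g_v(v,u)$.
Those of $F$ are therefore
\begin{equation}\label{eq:dF}
\dd F_v(u)=-\frac{g_v(v,u)}{F(v)},\qquad \dd^2F_v(u,u)=\frac{\Delta(v,u)}{F(v)^3}.
\end{equation}

\begin{definition}[Berwald spacetimes]
A Finsler spacetime is \emph{Berwald} if the coefficients of its Chern connection depend only on the base point.
\end{definition}

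From now on $(M,L)$ is Berwald.
The Chern connection is then a torsion-free affine connection $D$ on $M$, and geodesics are those of $D$.
They are affinely parametrized, and may be constant or of any causal character.
The only further property of $D$ we need is that \emph{parallel transport preserves $L$}.
This follows from the standard identity $\frac{\dd}{\dd t}L(V)=g_V(V,D_tV)$ for nonvanishing fields $V$ along a curve (see \cite[(3.1), (3.2)]{LMO}).
Parallel transport also preserves $\Omega$: transporting the values of $X$ along a curve back to its initial point $x$ gives a path in $\{L<0\}\cap T_xM$ starting at $X(x)$.

Let $R(a,b)=D_aD_b-D_bD_a-D_{[a,b]}$.
Writing primes for covariant derivatives along a geodesic $\gamma$, the Jacobi equation reads $J''=-R(J,\dot\gamma)\dot\gamma$.
For independent $v\in\Omega_x$ and $w\in T_xM$, the \emph{flag curvature} is
\[ \bK(v,w):=\frac{Q(v,w)}{\Delta(v,w)},\qquad\text{where}\quad Q(v,w):=g_v\bigl(R(w,v)v,w\bigr). \]
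Since $Q(v,cv)=0$, \emph{condition {\rm (I)} means that $Q(v,w)\le 0$ for all $x\in M$, $v\in\Omega_x$ and $w\in T_xM$.}

The next identities are well known (cf.\ \cite[Lemma~5.15]{Oh}), and we include their proof.

\begin{lemma}[Curvature identities]\label{lm:Q}
For $v\in\Omega_x$, $w\in T_xM$ and $c\in\R$, we have
\[ Q(v,w)=g_v\bigl(v,R(v,w)w\bigr),\qquad Q(v,w+cv)=Q(v,w). \]
\end{lemma}

\begin{proof}
Put $A:=R(w,v)$.
Parallel transport around a suitably oriented coordinate parallelogram with sides $\ve w,\ve v$ equals $\mathrm{id}+\ve^2A+O(\ve^3)$ and preserves $L$.
Hence $\dd L_u(Au)=0$ for all $u\in T_xM\setminus\{0\}$.
Differentiating at $u=v$ in the direction $w$ gives $g_v(w,Av)+g_v(v,Aw)=0$, which is the first identity.
The second follows from $R(w+cv,v)=A$ and $g_v(Av,v)=\dd L_v(Av)=0$.
\end{proof}

\subsection{Causality and geodesics}

An open set $U$ is a \emph{convex normal neighborhood} if, for each $y\in U$, the map $\exp_y$ sends an open star-shaped subset of $T_yM$ diffeomorphically onto $U$.
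Every point has arbitrarily small such neighborhoods \cite[Theorem~4]{Mi1}, and the letter $U$ always denotes one.
Points $y,z\in U$ are joined by a unique geodesic $[0,1]\lra U$, which we write as
\[ t\longmapsto m_t(y,z):=\exp_y(t\,\vect{yz}). \]
By the inverse function theorem, $\vect{yz}$ is smooth in $(y,z)$.

Parallel transport along the geodesics from a fixed $x\in U$ identifies $TU$ with $U\times T_xM$, and $\Omega|_U$ with $U\times\Omega_x$.
Thus \emph{$\Omega|_U$ is open and connected, and its closure in $TU$ is $\cOm|_U$.}

We write $y\ll_U z$ if a timelike curve in $U$ runs from $y$ to $z$, and $y\le_U z$ if a causal one does or $y=z$.
The \emph{time separation} $\tau_U(y,z)$ is the supremum of the lengths $\int F(\dot c)$ of piecewise $C^1$ causal curves $c$ in $U$ from $y$ to $z$, and is $0$ if there are none.
The local maximality of causal geodesics \cite[Theorem~6]{Mi1} states that
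\begin{equation}\label{eq:max}
y\le_U z\quad\Longrightarrow\quad \vect{yz}\in\cOm_y\ \text{ and }\ \tau_U(y,z)=F(\vect{yz}).
\end{equation}
In particular, $\tau_U(y,z)>0$ implies $\vect{yz}\in\Omega_y$ and $y\ll_U z$.

\section{Concavity of Berwald spacetimes}\label{sc:conc}

\begin{definition}[Concavity; {\cite[Definition~3.1]{BEOR}}]\label{df:conc}
The spacetime is \emph{locally concave} if each point has a convex normal neighborhood $U$ with the following property.
Whenever geodesics $\eta,\xi\colon[0,1]\lra U$ satisfy, for each $i\in\{0,1\}$, either $\eta(i)\ll_U\xi(i)$ or $\eta(i)=\xi(i)$, we have
\begin{equation}\label{eq:conc}
\tau_U\bigl(\eta(t),\xi(t)\bigr)\ge(1-t)\tau_U\bigl(\eta(0),\xi(0)\bigr)+t\tau_U\bigl(\eta(1),\xi(1)\bigr)
\qquad (0\le t\le 1).
\end{equation}
It is \emph{locally timelike concave} if this is required only for timelike $\eta$ and $\xi$.
\end{definition}

Curvature enters through the following formula.
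It underlies \cite[Proposition~3.3]{BEOR}; in a parallel frame, as used in \cite[\S5]{IL}, it is just the chain rule.

\begin{lemma}[Norm of a Jacobi field]\label{lm:norm}
Let $J$ be a Jacobi field along a geodesic $\gamma$.
Wherever $J$ is timelike,
\begin{equation}\label{eq:norm}
F(J)'=\dd F_J(J'),\qquad F(J)''=\frac{\Delta(J,J')}{F(J)^3}+\frac{Q(J,\dot\gamma)}{F(J)}.
\end{equation}
\end{lemma}

\begin{proof}
In a parallel frame along $\gamma$, $F$ is a fixed function on a fixed cone.
Hence $F(J)'=\dd F_J(J')$ and $F(J)''=\dd^2F_J(J',J')+\dd F_J(J'')$.
Now insert \eqref{eq:dF} and the Jacobi equation, and use the first identity of Lemma~\ref{lm:Q}.
\end{proof}

The next proposition is the infinitesimal form of concavity.
The observation that a concave norm keeps a Jacobi field away from the light cone is taken from \cite[Lemma~3.5]{BEOR}.

\begin{proposition}[Interpolation of causal vectors]\label{pr:vec}
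Assume {\rm (I)}.
For all $a,b\in\cOm|_U$ and $t\in[0,1]$, the differential of $m_t\colon U\times U\lra U$ satisfies
\begin{equation}\label{eq:vec}
\dd m_t(a,b)\in\cOm,\qquad F\bigl(\dd m_t(a,b)\bigr)\ge(1-t)F(a)+tF(b).
\end{equation}
\end{proposition}

\begin{proof}
Being the variation field of a family of geodesics, $J_{a,b}(t):=\dd m_t(a,b)$ is a Jacobi field.
It has the end values $a,b$ and is continuous in $(a,b,t)$.
Consider
\[ P:=\Omega|_U\times\Omega|_U,\qquad S:=\{(a,b)\in P\mid J_{a,b}(t)\in\Omega\text{ for all }t\in[0,1]\}. \]
For $(a,b)\in S$, both terms of $F(J_{a,b})''$ in \eqref{eq:norm} are nonpositive, so $F(J_{a,b})$ is concave.
Thus \eqref{eq:vec} holds on $S$ and, by continuity, on its closure in $TU\times TU$.
It therefore suffices to show that $S=P$.

The set $S$ is nonempty, since $m_t(y,y)=y$ gives $J_{a,a}\equiv a$.
It is open, since $\Omega|_U$ is open and $[0,1]$ is compact.
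It is closed in $P$: at a limit point $(a,b)\in P$ of $S$, \eqref{eq:vec} holds with a positive right-hand side, so $J_{a,b}(t)\in\Omega$ for all $t$.
As $P$ is connected, $S=P$.
\end{proof}

Integration now gives (I) $\Rightarrow$ (II).

\begin{theorem}[$\bK\ge0$ implies concavity]\label{th:conc}
Assume {\rm (I)}.
Then \eqref{eq:conc} holds in every convex normal neighborhood $U$, for all geodesics $\eta,\xi\colon[0,1]\lra U$ with $\eta(0)\le_U\xi(0)$ and $\eta(1)\le_U\xi(1)$.
\end{theorem}

\begin{proof}
Fix $t$ and let $\ell$ be the right-hand side of \eqref{eq:conc}; we may assume $\ell>0$.
For $i=0,1$, put $\alpha_i(s):=m_s(\eta(i),\xi(i))$.
By \eqref{eq:max}, $\dot\alpha_i\in\cOm$ and $F(\dot\alpha_i)\equiv\tau_U(\eta(i),\xi(i))$.
The curve $c(s):=m_t(\alpha_0(s),\alpha_1(s))$, $s\in[0,1]$, runs in $U$ from $\eta(t)$ to $\xi(t)$.
Proposition~\ref{pr:vec} gives $\dot c\in\cOm$ and $F(\dot c)\ge\ell$, so $c$ is timelike and has length at least $\ell$.
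\end{proof}

All the converse implications will come from the next lemma.
The Jacobi field in its proof is the usual test field (cf.\ \cite[\S5]{IL}, \cite[Theorem~3.8]{BEOR}).

\begin{lemma}[Spreading geodesics]\label{lm:spread}
Let $x\in U$, $v\in\Omega_x$ and $w\in T_xM$ satisfy $F(v)=1$ and $Q(v,w)>0$.
Let $W(s)$ be the parallel transport of $w$ along $s\longmapsto\exp_x(sv)$, and let $\gamma_s$ be the geodesic with $\dot\gamma_s(0)=W(s)$.
There are $\delta>0$ and $\rho>1$ such that, for all sufficiently small $s\ge0$, we have $\gamma_s([-\delta,\delta])\subset U$ and
\begin{equation}\label{eq:spread}
\tau_U\bigl(\gamma_0(0),\gamma_s(0)\bigr)=s,\qquad
\tau_U\bigl(\gamma_0(\pm\delta),\gamma_s(\pm\delta)\bigr)\ge\rho s.
\end{equation}
\end{lemma}

\begin{proof}
The equality is \eqref{eq:max}, since $\gamma_s(0)=\exp_x(sv)$.
The Jacobi field $J(t):=\del_s\gamma_s(t)|_{s=0}$ has $J(0)=v$ and, as $D$ is torsion-free, $J'(0)=D_sW(0)=0$.
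By Lemma~\ref{lm:norm}, $f:=F(J)$ satisfies
\[ f(0)=1,\qquad f'(0)=0,\qquad f''(0)=Q(v,w)>0. \]
We can thus choose $\delta>0$ and $\rho>1$ with $\gamma_0([-\delta,\delta])\subset U$, $J(\pm\delta)\in\Omega$ and $f(\pm\delta)>\rho$.
For small $s$, continuity shows that $\gamma_s([-\delta,\delta])\subset U$ and that $\del_s\gamma_s(\pm\delta)$ is timelike with $F(\del_s\gamma_s(\pm\delta))>\rho$.
So the two curves $\lambda\longmapsto\gamma_\lambda(\pm\delta)$, $\lambda\in[0,s]$, are timelike and have length at least $\rho s$.
\end{proof}

\begin{theorem}[Timelike concavity implies $\bK\ge0$]\label{th:conv}
Condition {\rm (III)} implies {\rm (I)}.
\end{theorem}

\begin{proof}
Suppose that $Q(v,w)>0$ for some $v\in\Omega_x$, normalized by $F(v)=1$, and let $U\ni x$ be given by (III).
By Lemma~\ref{lm:Q}, we may replace $w$ with $w+cv$, which is timelike for large $c$.
The geodesics $\gamma_s$ of Lemma~\ref{lm:spread} are then timelike, and $\gamma_0(\pm\delta)\ll_U\gamma_s(\pm\delta)$ for small $s>0$.
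Apply \eqref{eq:conc} at the midpoints of $\gamma_0|_{[-\delta,\delta]}$ and $\gamma_s|_{[-\delta,\delta]}$.
By \eqref{eq:spread}, it gives $s\ge\rho s$, a contradiction.
\end{proof}

\section{Convex capsules}\label{sc:caps}

A set $K\subset U$ is \emph{geodesically convex} if $m_t(K\times K)\subset K$ for all $t\in[0,1]$.

\begin{definition}[Convex capsules; {\cite[Definition~4.1]{BEOR}}]\label{df:caps}
The future and past \emph{capsules} of radius $r>0$ of a geodesic $\gamma$ in $U$ are
\begin{align*}
K^+_{\ge r}(\gamma)&:=\{z\in U\mid\tau_U(y,z)\ge r\text{ for some }y\in\gamma\},\\
K^-_{\ge r}(\gamma)&:=\{z\in U\mid\tau_U(z,y)\ge r\text{ for some }y\in\gamma\}.
\end{align*}
\emph{Future} (resp.\ \emph{past}) \emph{capsules are convex} if each point has a convex normal neighborhood $U$ for which there are arbitrarily small $r>0$ such that $K^+_{\ge r}(\gamma)$ (resp.\ $K^-_{\ge r}(\gamma)$) is geodesically convex for every geodesic $\gamma$ in $U$.
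\end{definition}

\begin{remark}[Range of radii]\label{rm:radii}
The wording in \cite{BEOR} mentions a single $r>0$, but the proof of \cite[Proposition~4.3]{BEOR} lets $r\to0$ with $U$ fixed, and this is how the definition has to be read.
Indeed, $\tau_U$ is bounded when $U$ is small, so in any spacetime all capsules of large radius are empty.
Below we show that (I) gives convexity for \emph{every} $r>0$, while the failure of (I) destroys it for \emph{every} small $r$.
Hence Theorem~\ref{th:main} holds whether one asks for all radii, all small radii, or a sequence of radii tending to $0$.
\end{remark}

The forward direction goes as in \cite[Proposition~4.2]{BEOR}.

\begin{proposition}[$\bK\ge0$ implies convex capsules]\label{pr:caps}
Under {\rm (I)}, all capsules in every convex normal neighborhood $U$ are geodesically convex.
\end{proposition}

\begin{proof}
Given $z_0,z_1\in K^+_{\ge r}(\gamma)$, choose $y_0,y_1\in\gamma$ with $\tau_U(y_i,z_i)\ge r$.
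The point $m_t(y_0,y_1)$ lies on $\gamma$, since affine reparametrizations of $\gamma$ (including reversed and constant ones) are geodesics.
By Theorem~\ref{th:conc}, $\tau_U(m_t(y_0,y_1),m_t(z_0,z_1))\ge r$, so $m_t(z_0,z_1)\in K^+_{\ge r}(\gamma)$.
For past capsules, interchange the two arguments of $\tau_U$.
\end{proof}

In Lemma~\ref{lm:spread}, the endpoints of $\gamma_s$ belong to the capsule of radius $\rho s$ of $\gamma_0$.
To exclude the midpoint, we must bound its time separation from every point of $\gamma_0$.
The following estimate does this, and it involves no curvature.

\begin{lemma}[Separation from an orthogonal geodesic]\label{lm:foot}
Let $v\in\Omega_x$ with $F(v)=1$, and let $\gamma\colon[-\delta,\delta]\lra U$ be a geodesic with $\gamma(0)=x$, $w:=\dot\gamma(0)\ne0$ and $g_v(v,w)=0$.
Then, uniformly in $t\in[-\delta,\delta]$,
\[ \tau_U\bigl(\gamma(t),\exp_x(sv)\bigr)\le s+O(s^2)\qquad\text{as }s\downarrow0. \]
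\end{lemma}

\begin{proof}
Let $u(t,s)\in T_xM$ be the parallel transport along $\gamma$ of the vector $\vect{yz}$, where $y=\gamma(t)$ and $z=\exp_x(sv)$.
The map $u$ is smooth, with
\[ u(t,0)=-tw,\qquad u(0,s)=sv. \]
We need only consider $(t,s)$ for which the time separation is positive.
By \eqref{eq:max}, we then have $u(t,s)\in\Omega_x$, and the time separation equals $F(u(t,s))$.

By the equality case of \eqref{eq:rCS}, neither $w$ nor $-w$ belongs to $\cOm_x$.
So, for a fixed Euclidean norm on $T_xM$, both have distance at least some $c>0$ from the cone $\Omega_x$.
It follows that
\[ c|t|\le|u(t,s)+tw|=|u(t,s)-u(t,0)|=O(s). \]
Thus $t=O(s)$, and Taylor's formula at $(0,0)$ gives $u(t,s)=sv-tw+O(s^2)$.
Finally, by \eqref{eq:rCS},
\[ F\bigl(u(t,s)\bigr)\le-g_v\bigl(v,u(t,s)\bigr)=s+O(s^2).\qedhere \]
\end{proof}

\begin{proposition}[Convex capsules imply $\bK\ge0$]\label{pr:conv}
Each of {\rm (IV)} and {\rm (V)} implies {\rm (I)}.
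\end{proposition}

\begin{proof}
Suppose that $Q(v,w)>0$ with $v\in\Omega_x$ and $F(v)=1$, and let $U$ be any convex normal neighborhood of $x$.
By Lemma~\ref{lm:Q}, we may replace $w$ with $w+g_v(v,w)v$, so that $g_v(v,w)=0$.
We still have $w\ne0$, as $Q(v,w)>0$.
Take $\gamma_s$, $\delta$ and $\rho$ from Lemma~\ref{lm:spread}, and put $\gamma:=\gamma_0|_{[-\delta,\delta]}$.
For every small $s>0$, both endpoints $\gamma_s(\pm\delta)$ lie in $K^+_{\ge\rho s}(\gamma)$ by \eqref{eq:spread}.
The midpoint $\gamma_s(0)=\exp_x(sv)$ does not, by Lemma~\ref{lm:foot} and $\rho>1$.
Hence $K^+_{\ge r}(\gamma)$ is not geodesically convex for any small $r>0$, and (IV) fails.

For (V), apply this to the reversed structure $L^-(v):=L(-v)$, time-oriented by $-X$.
It has the same connection $D$, and satisfies $Q^-(-v,w)=Q(v,w)$ and $\tau^-_U(y,z)=\tau_U(z,y)$.
Its future capsules are therefore the past capsules of $L$.
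\end{proof}

This proves Theorem~\ref{th:main}.
Condition (I) implies (II) by Theorem~\ref{th:conc}, hence also the weaker condition (III), and it implies (IV) and (V) by Proposition~\ref{pr:caps}.
Conversely, each of (III), (IV) and (V) implies (I) by Theorem~\ref{th:conv} and Proposition~\ref{pr:conv}.

\section{Further remarks}\label{sc:further}

\begin{remark}[A weaker inequality suffices]
The proof of Theorem~\ref{th:conv} uses \eqref{eq:conc} only at $t=1/2$, and works equally well if the mean on the right-hand side is replaced by the minimum.
This formally weaker condition is thus also equivalent to (I).
\end{remark}

\begin{remark}[The Berwald hypothesis]
We used the Berwald condition throughout, in the form of an affine connection whose parallel transport preserves $L$.
The argument does not address the question raised in \cite[\S5.1]{BEOR} of whether concavity forces this condition, as Busemann's convexity does in the positive definite case \cite{IL}.
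\end{remark}

\end{document}
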